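# The Group Of Invertible Operations On Three-Dimensional Field Theories With Continuous Symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** A three-dimensional field theory with compact connected symmetry group $G$ can be transformed by coupling it to an arbitrary unitary topological field theory and gauging abelian symmetries. We find all transformations of this kind that can be undone. They form a central extension by $\mathbb Z$ of an explicit arithmetic group acting on the charges and fluxes of $G$. For $G=U(1)$ the arithmetic group is Witten's $SL(2,\mathbb Z)$, which therefore cannot be enlarged. For $G=U(N)$ it consists of the congruence subgroup $\Gamma^1(N)$ together with correlated shifts of the $SU(N)$ Chern-Simons level.

## 1. Introduction

We will study three-dimensional field theories, conformal or not, with a compact connected symmetry group $G$ and a chosen coupling to a background $G$ gauge field. For $G=U(1)$, Witten [1] showed that $SL(2,\mathbb Z)$ acts on such theories, up to a gravitational phase. The generator $S$ makes the background field dynamical, as in [2], and $T$ adds a Chern-Simons term. Closely related operations appear in [3]. Our goal is to construct the corresponding group for every $G$, and to show that it contains all invertible topological operations.

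By a topological operation we mean the following. We tensor the theory with any unitary topological field theory, abelian or not. We then gauge $U(1)$ symmetries, which may act both on the topological theory and, through the center of $G$, on the original theory.

To state the answer, write the Lie algebra of $G$ as $\mathbb R^n\oplus\mathfrak g'$, with $\mathfrak g'$ semisimple. Let $\Gamma$ be the lattice of magnetic fluxes of a maximal torus, normalized so that $\Gamma\cap\mathbb R^n=\mathbb Z^n$. Let $\Gamma^*$ be the weight lattice, and $\Lambda=\Gamma^*\oplus\Gamma$. Split charges and fluxes into central and semisimple parts, $q=(e,q')$ and $m=(\mu,m')$. A matrix $g\in Sp(2n,\mathbb R)$ and an integer Chern-Simons level $\ell$ for $\mathfrak g'$ define a linear map $\gamma=(g,\ell)$ by

$$
\begin{pmatrix}e\\ \mu\end{pmatrix}\to g\begin{pmatrix}e\\ \mu\end{pmatrix}=\begin{pmatrix}a&b\\ c&d\end{pmatrix}\begin{pmatrix}e\\ \mu\end{pmatrix},\qquad q'\to q'+\ell m',\qquad m'\to m'. \tag{1.1}
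$$

Let $\mathcal S(G)$ be the group of those $\gamma$ that preserve $\Lambda$. Our main result is that *the invertible topological operations form a group ${\rm Op}(G)$ which is a central extension*

$$
1\to\mathbb Z\to{\rm Op}(G)\to\mathcal S(G)\to1. \tag{1.2}
$$

The subgroup $\mathbb Z$ consists of gravitational Chern-Simons terms. We also determine the multiplication law, and the subgroup that survives without a spin structure.

The main tool is a positive number $\Delta(K)$ attached to an operation $K$ with matrix $\gamma$. It is multiplicative under composition and obeys

$$
\Delta(K)\ \ge\ [\Lambda:\Lambda\cap\gamma^{-1}\Lambda]. \tag{1.3}
$$

We will see that $K$ is invertible exactly when $\Delta(K)=1$.

Much is known when $G$ is a torus. The action of $Sp(2n,\mathbb Z)$ was described in [4]. The gravitational phase reflects an anomaly of four-dimensional duality [5]. It was shown to be unremovable in [6], and was recently studied for $n=2$ in [7]. The operations can be viewed as interfaces in Maxwell theory [8]. Non-invertible interfaces with rational matrices were constructed in [9], and their abelian Chern-Simons descriptions and fusion rules were worked out in [10]. Couplings of Maxwell theory to additional global symmetries are studied in [11].

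These works construct and analyze particular operations or couplings. What is new here, to our knowledge, is the group $\mathcal S(G)$ and its action for non-abelian $G$, the bound (1.3) for arbitrary topological theories, and the resulting completeness statement. The last two appear to be new even for $U(1)$.

We borrow three ideas. A fractional response forces a minimal set of anyons, as in [12]. A lattice index measures the non-invertibility of an interface, as for two-dimensional toroidal models in [13]. Gaussian kernels compose like linear symplectic relations, with a signature correction [14].

We manipulate path integrals formally, as in [1], and we use four standard properties of gapped phases that are listed in section 2.1. We do not address the dynamical question of whether a given transformed theory flows to an interacting fixed point.

Section 2 collects what we need about gapped phases. Section 3 establishes (1.2) and (1.3). Section 4 works out non-abelian examples. Section 5 gives the action on current two-point functions and on the sphere free energy, and derives restrictions on self-duality.

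## 2. Gapped Phases With Continuous Symmetry

### 2.1. Generalities

Spacetime is a closed spin three-manifold with a metric. Let $H$ be a compact connected group with flux lattice $\Gamma_H$. A *level* is an invariant symmetric bilinear form $k$ on its Lie algebra. The functional ${\rm CS}_k$ is normalized so that for a torus it is $\frac1{4\pi}\int k_{ij}A^idA^j$. A level on a semisimple algebra is called *integer* if $k(h,h)\in2\mathbb Z$ for every coroot $h$.

A *gapped phase* will mean a unitary spin topological field theory with a single vacuum, coupled without anomaly to a background $H$ field, with definite Chern-Simons counterterms. Let $D^2$ be the sum of the squared quantum dimensions of its anyons, counted modulo the local fermion. Let $c_-$ be its chiral central charge. We use the following facts [15–18].

**(a)** On $S^3$ the partition function is

$$
Z(A)=D^{-1}\exp\big(i\,{\rm CS}_k(A)+ic_-I_{\rm grav}\big), \tag{2.1}
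$$

where $I_{\rm grav}$ is the gravitational Chern-Simons term of unit central charge. The level $k$ is integer on the semisimple part. Under tensor products $k$ and $c_-$ add, and $D$ multiplies.

**(b)** Inserting a flux $y\in\Gamma_H$ creates an abelian anyon that depends additively on $y$. It carries charge $k(y,\cdot)$ and spin $k(y,y)/2$. If the anyon is trivial, its charge is integral. In a theory that needs no spin structure, its spin is then integral too.

**(c)** A phase with $D=1$ is invertible and has $c_-\in\frac12\mathbb Z$. Two such phases with the same level differ by a power of the $p+ip$ phase $\nu$, which has $k=0$ and $c_-=\frac12$. The powers of $\nu$ that need no spin structure are those of $\nu^{16}$.

**(d)** Suppose that the symmetry has a factor $U(1)^p$ on which the level is a nondegenerate matrix $M$. Gauging this factor gives another gapped phase. Its level is obtained by eliminating the gauge fields with their equations of motion, and

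$$
D^2\to D^2\,|\det M|,\qquad c_-\to c_--{\rm sig}\,M. \tag{2.2}
$$

Equation (2.2) is the Gaussian integral of (2.1). A categorical treatment of the gauging is given in [17]. We regulate with a Maxwell term, so partition functions depend on the metric through $I_{\rm grav}$ and no framing is chosen. The measure is that of [1], for which

$$
\int Dv\,\exp\Big(\frac i{2\pi}\int v\,du\Big)=\delta(u). \tag{2.3}
$$

Define

$$
\Gamma_H^k=\{y\in\Gamma_H:\ k(y,\Gamma_H)\subset\mathbb Z\},\qquad {\rm den}(k)=[\Gamma_H:\Gamma_H^k].
$$

By (b), every flux that creates a trivial anyon lies in $\Gamma_H^k$. So fluxes create at least ${\rm den}(k)$ distinct anyons, each of which contributes 1 to $D^2$. Hence $k$ is rational and

$$
D^2\ge{\rm den}(k). \tag{2.4}
$$

If equality holds, every flux in $\Gamma^k_H$ creates a trivial anyon. The rest of this section constructs phases for which it holds.

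### 2.2. Chern-Simons Terms

*If a level $\lambda$ is integral on $\Gamma_H$ and even on coroots, then $\exp(i\,{\rm CS}_\lambda)$ is well defined for all $H$ bundles. If $\lambda$ is even on all of $\Gamma_H$, no spin structure is needed.* This is a version of the usual quantization rule [19]. We include the argument since the global form of $H$ matters.

An $H$ bundle on a three-manifold $Y$ is classified by $H^2(Y;\pi_1H)=H_1(Y)\otimes\pi_1H$. Since $\Gamma_H\to\pi_1H$ is onto, the bundle reduces to the maximal torus. Like any torus bundle, it then extends over a spin four-manifold with boundary $Y$. It remains to show that $\frac1{8\pi^2}\int_W\lambda(F\wedge F)$ is an integer on a closed spin four-manifold $W$.

The bundle is trivial on circles, so surgery makes $W$ simply connected without changing the integral. The complement of a ball is then homotopy equivalent to a wedge of two-spheres. There the bundle reduces to a torus bundle, which extends over $W$. The original bundle differs from this one by instantons in the ball.

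A torus bundle with Chern classes $x^i$ contributes $\frac12\lambda_{ij}\,x^i\cdot x^j$. This is an integer if $W$ is spin or if $\lambda$ is even. A unit instanton contributes $\frac12\lambda(h,h)$, with $h$ the coroot of a long root, and this too is an integer.

### 2.3. A Minimal Theory

*Let $k$ be a rational level, integer on the semisimple part $\mathfrak h'$, and suppose that $\Gamma_H\cap\mathfrak h'\subset\Gamma_H^k$. Then there is a gapped phase with level $k$ and $D^2={\rm den}(k)$. If $k(y,y)$ is even for all $y\in\Gamma_H^k$, the phase can be chosen to need no spin structure.*

First let $H=U(1)^r$, so that the level is a rational symmetric matrix $\sigma$. The integer vectors of the form $(\sigma y,y)$ make up a primitive Lagrangian sublattice of $\mathbb Z^{2r}$. Choose a basis $f_i$ of it, and complete it to a symplectic basis $(e_i,f_i)$. These vectors are the columns of a matrix $g_0\in Sp(2r,\mathbb Z)$ whose blocks obey

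$$
bd^{-1}=\sigma,\qquad|\det d|={\rm den}(\sigma).
$$

The group $Sp(2r,\mathbb Z)$ is generated by $S=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, the matrices $T^k=\left(\begin{smallmatrix}1&k\\0&1\end{smallmatrix}\right)$ with $k$ integral and symmetric, and $GL(r,\mathbb Z)$ [20]. Factors in $GL(r,\mathbb Z)$ can be moved to the right, where they only change the choice of basis. So we may take $g_0=T^{k_p}S\cdots ST^{k_0}$. Consider the corresponding continued-fraction theory

$$
L=\frac1{4\pi}\sum_{i=0}^pv_i\cdot k_i\,dv_i+\frac1{2\pi}\sum_{i=1}^pv_{i-1}\cdot dv_i ,
$$

in which $v_p$ is the background field and the others are dynamical.

Eliminating $v_0,v_1,\dots$ in turn gives effective levels $\tau_0=k_0$ and $\tau_{i+1}=k_{i+1}-\tau_i^{-1}$. This is the fractional linear action of the word $g_0$ on $0$. The final level is therefore $bd^{-1}=\sigma$. The matrix $M$ of the dynamical fields has

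$$
\det M=\prod_{i<p}\det\tau_i=\pm\det d .
$$

Both statements are identities between rational functions of the $k_i$, so they remain true if an intermediate $\tau_i$ is singular. By (2.2), $D^2={\rm den}(\sigma)$.

Under the evenness hypothesis, the form $q\cdot m$ mod 2 vanishes on the $f_i$. Replacing $e_i$ by $e_i+f_i$ where necessary makes it vanish on the $e_i$ as well. Then $g_0$ preserves this form. The group of such matrices is generated by $S$, $GL(r,\mathbb Z)$, and the $T^k$ with $k$ even [20]. So all the $k_i$ can be taken even.

For general $H$, extend a basis of $\Gamma_H\cap\mathfrak h'$ to a basis of $\Gamma_H$. The added vectors project to a basis of the flux lattice of the torus $H/[H,H]$. Let $\sigma$ be the matrix of $k$ on these vectors, regarded as a level for that torus and pulled back to $H$.

By hypothesis $k-\sigma$ is integral, so ${\rm den}(\sigma)={\rm den}(k)$. It is even on coroots, and under the evenness hypothesis it is even on $\Gamma_H$. The required phase is the abelian theory of level $\sigma$ multiplied by $\exp(i\,{\rm CS}_{k-\sigma})$.

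## 3. The Group Of Invertible Operations

Let $X$ be a theory with $G$ symmetry and partition function $Z_X$. The identity component of the center of $G$ is $U(1)^n$. We can therefore add a $U(1)^n$ connection $u$ to a $G$ connection $B$ and get another $G$ connection $A=B+u$. A *topological operation* $K$ is a transformation

$$
Z_{KX}(B)=\int Du\,Dv\ Z_X(B+u)\,Z_{\mathcal T}(B,u,v). \tag{3.1}
$$

Here $v$ is a $U(1)^r$ gauge field, for any $r$, and $\mathcal T$ is any gapped phase with symmetry $G\times U(1)^n\times U(1)^r$. We require that no nonzero combination of the $v$'s lie in the null space of the full level $k$ of $\mathcal T$. Such a field would have no action, and its integral would diverge.

Two operations are equal if their *kernels* $\int Dv\,Z_{\mathcal T}$ are equal. The identity has kernel (2.3). A composite of two operations again has the form (3.1), with $u=u_1+u_2$ and with $u_2$ counted among the $v$'s. It is defined if it meets the requirement just stated. We call $K$ *invertible* if it has a two-sided inverse of the form (3.1).

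For a torus, $A$ is an independent integration variable. The class (3.1) then includes $S$, $T$, rescalings of charges, gaugings of finite subgroups, and coupling to any non-abelian quantum Hall state. For general $G$, the non-abelian part of the background is a spectator: we do not gauge non-central subgroups or relabel the non-abelian currents by outer automorphisms. An inverse must be defined on all theories with $G$ symmetry, so it may not use an extra one-form symmetry that $KX$ happens to have.

One operation is available for every $G$. This is flux attachment $U$, with kernel $\exp(\frac i{4\pi}\int u\cdot du)$. Its inverse has the opposite sign. Indeed, the composite has Lagrangian $\frac1{4\pi}u\cdot du-\frac1{2\pi}u_2\cdot du$, and the integral over $u_2$ gives $\delta(u)$.

#### *The Matrix Of An Operation*

Let $\ell$ be the restriction of $k$ to $\mathfrak g'$. Let $\alpha$ and $\beta$ be the central components of $A$ and $B$. The rest of $k$ defines a quadratic function $W(\alpha,\beta,v)$, normalized as $W(y)=\frac12k(y,y)$. Treat its arguments as real vectors, and consider the linear equations

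$$
e=-\partial_\alpha W,\qquad \tilde e=\partial_\beta W,\qquad 0=\partial_vW. \tag{3.2}
$$

Eliminating $v$ gives a linear relation between $(e,\alpha)$ and $(\tilde e,\beta)$.

This relation depends only on the kernel, as does $\ell$. On $S^3$, the kernel is a Gaussian times delta functions in each transverse mode of $(\alpha,\beta)$. The relation records the linear first-order differential equations that this distribution obeys.

Under composition, the $\ell$'s add. The equation of motion of the intermediate field equates $\tilde e$ of the first operation with $e$ of the second, so the relations compose. If $K$ is invertible, its relation has a two-sided inverse and is therefore the graph of a bijection:

$$
\tilde e=ae+b\alpha,\qquad\beta=ce+d\alpha. \tag{3.3}
$$

Call any operation with this property *regular*. Its matrix $g$ is rational, and it is symplectic because $k$ is symmetric. We write $\gamma(K)=(g,\ell)$.

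For a regular operation, a solution of (3.2) with $e=\alpha=0$ vanishes altogether. For (3.3) gives $\tilde e=\beta=0$, so that $v$ is in the null space of $k$. Applying this to each factor in turn shows that a product of regular operations is always defined. It is regular, and $\gamma(K_2K_1)=\gamma(K_2)\gamma(K_1)$.

Call a regular operation *generic* if $\det c\ne0$. In that case the $vv$ block of $k$ is nondegenerate. A null vector would solve (3.2) with $\alpha=\beta=0$, so that $ce=0$, hence $e=0$ and $v=0$. By (d) we can integrate out $v$. Thus the kernel of a generic operation is itself a gapped phase $\mathcal T_K$, with symmetry $H=G\times U(1)^n$. Its level is given by $\ell$ and

$$
W=\tfrac12\,\alpha\cdot c^{-1}d\,\alpha-\alpha\cdot c^{-1}\beta+\tfrac12\,\beta\cdot ac^{-1}\beta. \tag{3.4}
$$

The operation $U$ is generic, with $g=\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$ and $\ell=0$. For any regular $K$, the lower left block for $U^jK$ is $c+ja$. Its determinant is a polynomial in $j$. This polynomial is nonzero at $j=i$, because

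$$
(c+ia)^\dagger(c+ia)=c^Tc+a^Ta>0 .
$$

So $U^jK$ is generic for all but finitely many integers $j$. In particular, every regular operation is a product of generic ones.

#### *A Multiplicative Invariant*

Apply a regular $K$ to a gapped phase $X$ whose level on the center is $\tau$. The dynamical fields in (3.1) have level matrix

$$
M(\tau)=\begin{pmatrix}\tau+k_{\alpha\alpha}&k_{\alpha v}\\ k_{v\alpha}&k_{vv}\end{pmatrix}.
$$

A null vector of $M(\tau)$ solves (3.2) with $\beta=0$ and $e=\tau\alpha$, so $(c\tau+d)\alpha=0$. Hence $M(\tau)$ is nondegenerate whenever $c\tau+d$ is. In that case $KX$ is gapped, and its central level is $g\tau=(a\tau+b)(c\tau+d)^{-1}$.

We claim that there is a constant $\Delta(K)>0$ such that

$$
D(KX)^2=\Delta(K)\,|\det(c\tau+d)|\,D(X)^2. \tag{3.5}
$$

For generic $K$, (3.4) gives $M(\tau)=\tau+c^{-1}d$. So (3.5) follows from (2.2), with

$$
\Delta(K)=\frac{D(\mathcal T_K)^2}{|\det c|}. \tag{3.6}
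$$

The factor $j(g,\tau)=\det(c\tau+d)$ obeys $j(g_2g_1,\tau)=j(g_2,g_1\tau)\,j(g_1,\tau)$. So (3.5) holds for any product of generic operations, provided $\tau$ avoids the zeros of the intermediate determinants.

Chern-Simons terms for $G/[G,G]$ supply a full lattice of values of $\tau$. Comparing with (2.2) therefore gives an identity of polynomials,

$$
D(\mathcal T)^2\det M(\tau)=\pm\Delta(K)\det(c\tau+d). \tag{3.7}
$$

This proves (3.5) in general. It follows from (3.5) that $\Delta$ depends only on the operation, and that

$$
\Delta(K_2K_1)=\Delta(K_2)\,\Delta(K_1).
$$

From (3.6), $\Delta(U^{\pm1})=1$.

#### *The Lower Bound*

We now prove (1.3). Multiplying $K$ on the left by $U^j$ changes neither side, since $\gamma(U)$ preserves $\Lambda$. So we may assume that $K$ is generic.

A flux of $H=G\times U(1)^n$ is a pair $(m,\tilde m)\in\Gamma\oplus\Gamma$ with equal semisimple parts. These are the fluxes of $A$ and $B$. For a real vector $x=(q,m)$ with $\gamma x=(\tilde q,\tilde m)$, define $P(x)=(m,\tilde m)$. By (1.1) and (3.2), the level $k$ of $\mathcal T_K$ satisfies

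$$
k\big(P(x),(m_1,\tilde m_1)\big)=\tilde q\cdot\tilde m_1-q\cdot m_1. \tag{3.8}
$$

Since $c$ is invertible, $P$ maps onto $\Gamma_H\otimes\mathbb R$. Its kernel $V_0$ consists of the vectors with $m=0$ and $e=0$. These are fixed by $\gamma$.

Let $L=\Lambda\cap\gamma^{-1}\Lambda$. We claim that

$$
\Gamma_H^k=P(L). \tag{3.9}
$$

The inclusion $P(L)\subset\Gamma_H^k$ is clear from (3.8). Conversely, suppose that $P(x)\in\Gamma_H^k$. The sublattice $\Gamma_H\subset\Gamma\oplus\Gamma$ is primitive. So the integral functional (3.8) can also be written as $\tilde q_0\cdot\tilde m_1-q_0\cdot m_1$, with $q_0,\tilde q_0\in\Gamma^*$.

The difference of the two expressions vanishes on $\Gamma_H$. This means that $q_0-q$ and $\tilde q_0-\tilde q$ are one and the same element $p$ of $V_0$. Then $x+p=(q_0,m)$ and $\gamma(x+p)=(\tilde q_0,\tilde m)$ both lie in $\Lambda$. Since $P(x+p)=P(x)$, this proves (3.9).

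It remains to compute an index. The quotient $\Lambda/(\Lambda\cap V_0)$ is $\mathbb Z^n\oplus\Gamma$, with coordinates $(e,m)$. Since $L$ contains $\Lambda\cap V_0$, its image in this quotient has index $[\Lambda:L]$. The lattice $\Gamma_H$ is also $\mathbb Z^n\oplus\Gamma$, with coordinates $(\tilde m-m,m)$. In these coordinates,

$$
P:(e,m)\mapsto\big(ce+(d-1)\mu,\ m\big),
$$

which has determinant $\det c$. Therefore

$$
{\rm den}(k)=|\det c|\,[\Lambda:L]. \tag{3.10}
$$

Combining (2.4), (3.6) and (3.10) gives (1.3). When $G$ is a torus, section 2.3 shows that the bound is attained for every $g\in Sp(2n,\mathbb Q)$.

#### *Determination Of The Group*

There are three steps.

First, suppose that $K$ is invertible. Then $K$ and $K^{-1}$ are regular, and $\Delta(K)\Delta(K^{-1})=1$. Both factors are at least 1, so $\Delta(K)=1$. For any regular operation with $\Delta=1$, (1.3) gives $\gamma\Lambda\subset\Lambda$. As $\det\gamma=1$, this means that $\gamma\in\mathcal S(G)$.

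Second, every $\gamma\in\mathcal S(G)$ is realized by an operation with $\Delta=1$. After multiplying by a power of $U$, we may assume that $\det c\neq0$. Define a level $k$ by $\ell$ and (3.4). Equations (3.8)–(3.10) are purely algebraic, and they hold with $L=\Lambda$.

A semisimple flux of $H$ has the form $(m,m)$ with $\mu=0$. It equals $P(0,m)$, and so it lies in $\Gamma_H^k$. Section 2.3 therefore supplies a gapped phase of level $k$ with $D^2={\rm den}(k)=|\det c|$. Taking this phase as the kernel gives $\Delta=1$.

Third, an operation with $\gamma=1$ and $\Delta=1$ is multiplication by a power of $\nu$. Indeed, $UK$ is generic. Its kernel has the same level as that of $U$, and it has $D=1$ by (3.6). By (c), $UK=\nu^jU$ for some $j$, so $K=\nu^j$.

Now let $K$ be any regular operation with $\Delta(K)=1$. By the first two steps there is a $K'$ with $\gamma(K')=\gamma(K)^{-1}$ and $\Delta(K')=1$. By the third, $K'K$ and $KK'$ are powers of $\nu$. So $K$ is invertible.

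We have shown that ${\rm Op}(G)$ consists of the regular operations with $\Delta=1$, that it maps onto $\mathcal S(G)$, and that the kernel of this map is generated by $\nu$. The powers of $\nu$ are central, and they are distinct because they shift $c_-$ by different amounts. This proves (1.2).

In particular, the construction of section 2.3 already gives every invertible operation, up to powers of $U$ and $\nu$. Allowing non-abelian anyons in $\mathcal T$ produces no further ones.

#### *The Multiplication Law*

Let $\theta_K(\tau)=c_-(KX)-c_-(X)$, for gapped $X$ with central level $\tau$. For a generic invertible $K$, (2.2) gives $\theta_K=c_-(\mathcal T_K)-{\rm sig}(\tau+c^{-1}d)$. Here $c_-(\mathcal T_K)\in\frac12\mathbb Z$, by the construction just given. This function is the boundary value of a continuous function on the Siegel space of complex symmetric $\tau$ with ${\rm Im}\,\tau>0$:

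$$
\theta_K(\tau)=c_-(\mathcal T_K)-n+\frac2\pi\sum_{i=1}^n\arg\lambda_i .
$$

The $\lambda_i$ are the eigenvalues of $\tau+c^{-1}d$, and their arguments lie in $(0,\pi)$. Thus

$$
e^{4\pi i\theta_K(\tau)}=\left(\frac{\det(c\tau+d)}{|\det(c\tau+d)|}\right)^8. \tag{3.11}
$$

For products of generic operations we extend $\theta$ to the Siegel space by

$$
\theta_{K_2K_1}(\tau)=\theta_{K_2}(g_1\tau)+\theta_{K_1}(\tau). \tag{3.12}
$$

This rule preserves (3.11). It also gives the correct boundary values, since shifts of $c_-$ add. Two continuous solutions of (3.11) differ by a constant in $\frac12\mathbb Z$. So the boundary values determine $\theta_K$, independently of the factorization, and (3.12) holds for all invertible operations.

Since $\theta_\nu=\frac12$, we conclude that *${\rm Op}(G)$ is the group of triples $(g,\ell,\theta)$, where $(g,\ell)\in\mathcal S(G)$ and $\theta$ is a continuous solution of (3.11), with the product (3.12).*

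As a check, take $G=U(1)$. Then $\theta_{ST}=-1+\frac2\pi\arg(\tau+1)$, which equals $-\frac13$ at the fixed point $\tau=e^{2\pi i/3}$. Hence $(ST)^3=\nu^{-2}$, which is the decoupled Chern-Simons theory found in [1]. The exponent 8 in (3.11) agrees with the anomaly coefficient obtained for $n=1$ in [5,6], and with the one suggested for $n=2$ in [7].

#### *Without A Spin Structure*

Suppose that $\mathcal T$ is required to need no spin structure. Then (1.2) holds with two changes: $\nu$ is replaced by $\nu^{16}$, and $\mathcal S(G)$ by its subgroup preserving $q\cdot m$ mod 2.

To see this, replace $U^{\pm1}$ by the kernels with Lagrangian $\pm(\frac1{2\pi}v\cdot du-\frac2{4\pi}v\cdot dv)$. They have $g=\left(\begin{smallmatrix}1&0\\ \pm2&1\end{smallmatrix}\right)$ and $\Delta=1$, and they preserve $q\cdot m$ mod 2. So we can again reduce to generic $K$.

If $\Delta(K)=1$, then (2.4) is an equality. By (b), $k(y,y)$ must be even on $\Gamma^k_H=P(\Lambda)$. By (3.8), this says that $\tilde q\cdot\tilde m-q\cdot m$ is even. Conversely, when this condition holds, section 2.3 provides a kernel that needs no spin structure. Finally, (c) restricts the powers of $\nu$.

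For $G=U(1)$ the subgroup is generated by $S$ and $T^2$. So the non-spin subgroup found in [1] cannot be enlarged either.

## 4. Examples With Non-Abelian Symmetry

Let $\Phi\supset\mathbb Z^n$ be the projection of $\Gamma$ to the center. Applying (1.1) to pure charges and to pure fluxes, we find that $(g,\ell)\in\mathcal S(G)$ exactly when $g\in Sp(2n,\mathbb Z)$ and

$$
(a-1)^T\Phi\subset\mathbb Z^n,\qquad(d-1)\Phi\subset\mathbb Z^n,\qquad \mu_1\cdot b\mu_2+\ell(m_1',m_2')\in\mathbb Z \tag{4.1}
$$

for all $m_1,m_2\in\Gamma$. For a torus, we get all of $Sp(2n,\mathbb Z)$. In general, if $N\Phi\subset\mathbb Z^n$, the conditions hold for $\ell=0$ and any $g\equiv1$ mod $N^2$. So the allowed matrices always form a congruence subgroup.

For $G=U(N)$ with $N\ge2$, we have $\Gamma=\mathbb Z^N$ and $\mu=\frac1N\sum_im_i$. The $SU(N)$ level $\ell$ is the form $\ell\,(m_1\cdot m_2-N\mu_1\mu_2)$. So (4.1) becomes

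$$
a\equiv d\equiv1\pmod N,\qquad b\equiv N\ell\pmod{N^2}. \tag{4.2}
$$

The allowed matrices form $\Gamma^1(N)$. Each must be accompanied by a shift of the $SU(N)$ level congruent to $b/N$ mod $N$.

For $G={\rm Spin}^c(N)$ with $N\ge5$, we have $\Phi=\frac12\mathbb Z$, just as for $U(2)$. But now $\ell(m'_1,m'_2)$ is always an integer, so it cannot compensate a fraction. The condition is $b\equiv0$ mod 4, with $\ell$ arbitrary. Thus $\mathcal S(G)=\Gamma^0(4)\times\mathbb Z$.

#### *An Operation Beyond Flux Attachment*

For $U(1)$, Chern-Simons terms and flux attachment generate the whole group. This fails in general. Take $G=U(5)$, and transform a Lagrangian $L_X$ into

$$
\begin{aligned}
L_X(B+u)&+\frac4{4\pi}v\,dv+\frac1{2\pi}v\,d(u+2\,{\rm tr}B)-\frac2{4\pi}u\,du\\
&+\frac1{4\pi}{\rm tr}B\,d\,{\rm tr}B-\frac1{4\pi}{\rm tr}\Big(B\,dB-\frac{2i}3B^3\Big).
\end{aligned} \tag{4.3}
$$

Setting ${\rm tr}B=5\beta$ and $u=\alpha-\beta$, and eliminating $v$, gives $W=\frac18(-9\alpha^2-2\alpha\beta-9\beta^2)$. By (3.4),

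$$
g=\begin{pmatrix}-9&20\\4&-9\end{pmatrix},\qquad\ell=-1,
$$

in agreement with (4.2). The kernel has $D^2=4=c$. So $\Delta=1$, and (4.3) is invertible.

On the projective line, Chern-Simons terms for $U(5)$ act by $x\to x+5j$, and $U^j$ acts by $x\to x/(jx+1)$. For $j\ne0$, the second map sends $|x|>5/2$ into $|x|<5/3$, and the first sends $|x|<5/3$ into $|x|>5/2$. The first also fixes $\infty$. Hence the orbit of $\infty$ under the group they generate avoids $5/3\le|x|\le5/2$. But $g\infty=-9/4$. So (4.3) is not a composite of Chern-Simons terms and powers of $U$.

## 5. Action On Two-Point Functions And The Free Energy

Suppose that $X$ is conformal and that its central currents are nearly Gaussian, as in section 4 of [1]. Their two-point function is described by a point $\tau=w+it$ of the Siegel space. Here $t$ is the parity-even coefficient and $w$ is the contact term.

On the round $S^3$, the eigenvalues of $*d$ come in opposite pairs. The quadratic action of the dynamical fields in (3.1) involves $M(\tau)$ for one sign and $M(\bar\tau)$ for the other. So the Gaussian integral gives the same power of $|\det M(\tau)|$ as it does for real $\tau$. Let $F=-\log|Z(S^3)|$. Using (3.7), we find in the Gaussian approximation that a regular operation acts by

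$$
\tau\to(a\tau+b)(c\tau+d)^{-1},\qquad F\to F+\tfrac12\log\big(\Delta(K)\,|\det(c\tau+d)|\big).
$$

For a single $U(1)$ gauged with a Chern-Simons term, this is the large-flavor result of [21]. Since $\det t\to\det t/|\det(c\tau+d)|^2$, the combination

$$
\widehat F=F+\tfrac14\log\det t
$$

changes by $\frac12\log\Delta(K)$. In this approximation, therefore, $\widehat F$ never decreases under a regular operation. It is unchanged exactly for the invertible ones.

#### *Self-Dual Theories*

The following argument does not use the Gaussian approximation. Assume only that $Z_X(S^3)$ is finite and nonzero near the round metric and $B=0$. Suppose that $KX=X$ for a regular $K$ whose matrix $g$ has finite order $p$. Any gravitational counterterm in the duality is included in $K$.

The kernel of $UK^p$ is a gapped phase with $D^2=\Delta(K)^p$. Its level is that of $U$ plus $p\ell$. By (2.1), $K^p$ therefore multiplies every partition function on $S^3$ by

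$$
\Delta(K)^{-p/2}\exp\big(i\,{\rm CS}_{p\ell}(B)+i\kappa I_{\rm grav}\big)
$$

for some constant $\kappa$. This factor must equal 1 on an open set of backgrounds. Hence $\Delta(K)=1$, $\ell=0$ and $\kappa=0$. So $K$ is invertible, and $K^p=1$.

Having finite order, $g$ fixes a point $\tau_*$ of the Siegel space. By (3.12), $K^p=1$ requires $\theta_K(\tau_*)=0$. The eigenvalues of $g$ are those of $c\tau_*+d$ together with their complex conjugates, so $|\det(c\tau_*+d)|=1$. Then (3.11) gives

$$
\det(c\tau_*+d)^8=1. \tag{5.1}
$$

This is the three-dimensional counterpart of the vanishing of the duality anomaly of [5]. The argument shows in addition that the obstruction cannot be avoided by any choice of $\mathcal T$, even one with fractional central charge.

For $n=1$, condition (5.1) rules out self-dualities of order three and six. It allows order four, which is realized by the particle-vortex duality of the $O(2)$ model [22]. For $n=2$ and order five, the determinant is a product of two primitive fifth roots of unity that are not conjugate, so (5.1) fails. Thus the order-five operation of [7] fixes no theory satisfying our assumption.

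There is no conflict with the $ST$ invariance of the free $\mathcal N=2$ chiral multiplet [4]. Supersymmetric gauging also introduces a gaugino coupled to the matter, so it is not of the form (3.1).
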